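\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb A}\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}\newcommand{\BX}{\mathbb X}
\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}\newcommand{\cH}{\mathcal H}
\newcommand{\Ch}{\mathrm{Ch}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RU}{\mathrm U}\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Ind}{\mathrm{Ind}}\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ol}{\overline}

\begin{document}
\title[Vanishing of higher modified diagonal cycles]{Vanishing of higher modified diagonal cycles: CM quotients of Shimura curves and ball quotients}
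\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fourth and higher modified diagonal cycles of any Shimura curve become rationally trivial in powers of a CM elliptic curve, as the Beilinson--Bloch conjecture predicts. More generally, special cycles on a unitary ball quotient have no Beauville components of level at least two in the Albanese variety, provided its powers satisfy the Hodge conjecture.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Let $A$ be an abelian variety and $\Ch_j(A)$ its Chow group of $j$-cycles with $\BQ$-coefficients. By Beauville \cite{Bea}, every $z\in\Ch_j(A)$ is a sum of components $z_{(s)}$, where pushforward by an integer $N$ multiplies $z_{(s)}$ by $N^{2j+s}$. The cycle class sees only $z_{(0)}$ and the Abel--Jacobi map sees only $z_{(1)}$. So the conjecture of Beilinson and Bloch that Abel--Jacobi maps are injective over number fields \cite{Bei} contains the following statement.

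\begin{conj}\label{conj}
If $A$ and $z$ are defined over $\ol\BQ$, then $z_{(s)}=0$ for all $s\geq2$.
\end{conj}

The statement is arithmetic. Over $\BC$ it fails already for a very general curve of large genus in its Jacobian \cite{Fak}. For a curve $X$ with a divisor class $e$ of degree one, the components in question are governed by the modified diagonal cycles
$$\Gamma^k(X,e)=([\Delta_2]-[X]\times e)^{\otimes k}_*[\Delta_k]\in\Ch_1(X^k),\qquad k\geq4,$$
where $\Delta_k\subset X^k$ is the small diagonal. One knows that $\Gamma^k=0$ for $k\geq g(X)+2$ \cite{MY}, and that $\Gamma^k$ is algebraically trivial when $k$ exceeds the gonality \cite{CvG,Voi}. On Shimura curves both bounds grow with the level. For these curves, Qiu and Zhang \cite{QZ} proved that a Hecke component of $[\Delta_k]$ vanishes when the corresponding representations carry no invariant multilinear form. For $k\geq4$ such forms exist in general.

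In this paper we prove Conjecture \ref{conj} for cycles coming from Shimura varieties of arbitrary level and dimension, when the target has complex multiplication.

\subsection{}
We say that an abelian variety \emph{satisfies} (H) if the Hodge conjecture holds for all its powers. This is classical for powers of an elliptic curve. According to the recent preprint \cite{OAI}, it is true for every CM abelian variety. We keep (H) in the statements to display this dependence; it enters only in Lemma \ref{tate}.

On a connected Shimura variety of dimension $n$ with Hodge bundle $\cL$, we call a morphism $f$ to $A$ \emph{normalized} if the zero-cycle $f_*c_1(\cL)^n$ sums to $0$ in $A(\BC)_\BQ$. Every morphism has a normalized translate.

\begin{thm}\label{thm:curve}
Let $X/\BC$ be a connected component of a compactified quaternionic Shimura curve over a totally real field, of any level. Let $e$ be its Hodge class, scaled to have degree one.

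(1) Let $E$ be a CM elliptic curve. For $k\geq4$ and any morphisms $f_1,\dots,f_k:X\to E$, we have
$$(f_1\times\dots\times f_k)_*\Gamma^k(X,e)=0\quad\text{in }\Ch_1(E^k).$$

(2) Let $A$ be isogenous to a power of a simple CM abelian variety, and assume {\rm(H)}. For every normalized $f:X\to A$, we have $(f_*[X])_{(s)}=0$ for $s\geq2$.
\end{thm}

The bounds are sharp. The curve $X_0(64)$ is the Fermat quartic. Its Jacobian is isogenous to the cube of a CM elliptic curve, and its Ceresa cycle has infinite order \cite{Blo}. We prove nothing about the factors of the Jacobian without complex multiplication.

\subsection{}
For ball quotients of higher dimension, no such factors occur. Let $K/F$ be a CM extension, and let $V$ be a hermitian space over $K$ of signature $(n,1)$ at one real place of $F$ and positive definite at the others. Let $X$ be the toroidal compactification of the quotient of the $n$-ball by a neat congruence subgroup of $\RU(V)$. The \emph{special subvarieties} of $X$ are those defined by $K$-subspaces of $V$ of signature $(j,1)$, $0\leq j\leq n$. They include $X$ itself.

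\begin{thm}\label{thm:ball}
Let $n\geq2$ and let $f:X\to A$ be the normalized Albanese map. Assume that the CM abelian variety $A$ satisfies {\rm(H)}, which is automatic for $F=\BQ$. Then for every special subvariety $Z\subset X$, we have $(f_*[Z])_{(s)}=0$ for $s\geq2$.
\end{thm}

\subsection{}
For points $P,Q$ on an elliptic curve $E/\ol\BQ$, Conjecture \ref{conj} predicts that the bilinear symbol
$$\{P,Q\}=([P]-[0])\times([Q]-[0])\in\Ch_0(E\times E)$$
vanishes. Gazaki and Love \cite{GL} proved such vanishing for infinitely many pairs of elliptic curves of rank one. The case $j=0$ of our method gives it on groups of infinite rank.

\begin{thm}\label{thm:tower}
Let $E/\BQ$ have complex multiplication by the ring of integers of $K$. Let $L/K$ be an anticyclotomic extension, possibly infinite, unramified outside a finite set. Then the symbol vanishes identically on a subspace of finite codimension in $E(L)_\BQ$.

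This subspace has infinite dimension if $L$ contains the anticyclotomic $\BZ_\ell$-extension for an odd inert prime $\ell$ of good reduction.
\end{thm}

\subsection{}
The three theorems are deduced in \S\ref{sec:app} from Theorem \ref{main}, whose proof goes as follows. Using theta series, we extend the given maps to a ball quotient of large dimension. A nonzero Beauville component then turns Kudla's generating series of special cycles into a nonzero hermitian modular form. Its local components are theta lifts from a collection of hermitian spaces that violates the Hasse principle. We show that such a form cannot exist.

Bounding cycles through the modular form they generate goes back to Gross--Kohnen--Zagier \cite{GKZ}, and enlarging the Shimura variety to Yuan--Zhang--Zhang \cite{YZZ1}. Incoherent data appear as an obstruction to automorphy in Kudla--Rallis \cite{KR}. The passage to singular forms by Eisenstein series in \S\ref{sec:up} follows Weissauer \cite{Wei} and M\oe glin \cite{Moe}.

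We use Raum's recent convergence theorem \cite{Rau}. We also use Mok's classification \cite{Mok}, whose remaining hypotheses are established in the preprints \cite{AGIKMS,HD}.

\subsection*{Notations and conventions}
Varieties are over $\BC$ unless stated otherwise. We write $\BA$ and $\BA_f$ for the adeles and finite adeles of $F$. For a finite place $v$ of $F$ split in $K$, we choose $w|v$ and identify unitary groups at $v$ with general linear groups over $K_w$. The residue cardinality is $q$. Satake parameters are multisets of complex numbers, and
$$[d]=\{q^{(d-1)/2},q^{(d-3)/2},\dots,q^{-(d-1)/2}\}.$$
We call $z[d]$ a segment of length $d$.

\section{Morphisms from unitary Shimura varieties to abelian varieties}

\subsection{A multilinear form}
Let $\pi$ be the Deninger--Murre projector \cite{DM} of $A$ onto the part where $N_*$ acts by $N$. For $Y$ smooth and projective, the map $f\mapsto\pi\circ[\Gamma_f]$ is additive on $\Mor(Y,A)$ \cite[\S2.4]{QZ}, where $\Gamma_f$ is the graph. Hence, for $z\in\Ch_j(Y)_\BC$, the expression
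$$[z;f_1,\dots,f_k]:=\pi^{\otimes k}_*(f_1,\dots,f_k)_*z\in\Ch_j(A^k)_\BC$$
extends to a multilinear function of $f_i\in\Mor(Y,A)_\BC$. It commutes with the action of $\mathrm{End}(A)_\BC$ in each variable.

\begin{lem}\label{sum}
Let $\Sigma:A^k\to A$ be the addition map. For a morphism $f:Y\to A$, we have $\Sigma_*[z;f,\dots,f]=k!\,(f_*z)_{(k-2j)}$.
\end{lem}
\begin{proof}
For integers $N_1,\dots,N_k$, we have
$$\Sigma_*(N_1\times\dots\times N_k)_*(f,\dots,f)_*z=\sum_s(N_1+\dots+N_k)^{2j+s}(f_*z)_{(s)}.$$
Compare the coefficients of $N_1\cdots N_k$.
\end{proof}

\subsection{Shimura varieties and theta classes}
Fix $\tau:K\hookrightarrow\BC$. A hermitian space $V$ of dimension $m\geq1$ is \emph{of ball type} if it has signature $(m-1,1)$ at $\tau$ and is positive definite at the other real places of $F$. For a neat level $U\subset\RU(V)(\BA_f)$, let $X(V)_U$ be the toroidal compactification of the Shimura variety. Its boundary is empty unless $F=\BQ$, and is a disjoint union of abelian varieties on which $\cL$ is torsion. The bundle $\cL$ is compatible with change of level and with restriction to subspaces of ball type.

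By strong approximation, the locally constant functions on the tower $X(V)$ are spanned by the functions $\xi\circ\det$, where $\xi$ is a character of the compact group $\RU(1)(F)\backslash\RU(1)(\BA_f)$. We call them \emph{component characters} and denote them by $\xi$ as well. The Hecke character $\xi_K(x)=\xi(x/\ol x)$ has finite order.

From now on $A$ is a CM abelian variety. Put
$$H^1(V)=\varinjlim_UH^1(X(V)_U,\BC),\qquad M(V)=\varinjlim_U\Mor(X(V)_U,A)_\BC.$$
As a representation of $\RU(V)(\BA_f)$, the space $M(V)$ is the direct sum of the locally constant maps and the span $M^0(V)$ of the maps normalized on each component. Pullback identifies $M^0(V)$ with the complex span of the morphisms of Hodge structures $H^1(A)\to H^1(X(V)_U)$.

Let $\delta\in K^\times$ satisfy $\ol\delta=-\delta$, and let $\mu$ be a unitary Hecke character of $K$ extending the quadratic character of $K/F$. They define a Weil representation of $\RU(V)(\BA)$ on $\cS(\BX(\BA))$, where $\BX$ is the $F$-span of an orthogonal basis of $V$. Let $\omega_{\delta,\mu}(V)$ be its finite part.

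Call $(\delta,\mu)$ \emph{admissible} if, for totally positive definite $V$, the Gaussian $\gamma$ is fixed by $\RU(V)(F\otimes\BR)$. Then each archimedean component of $\mu$ is $(z/|z|)^{\pm1}$. So $\mu$ determines a CM type, and hence a character $\kappa_\mu$ of the Serre torus.

Let $(\delta,\mu)$ be admissible and let $V$ be of ball type with $m\geq2$. Let $x_1,\dots,x_{m-1}$ be the positive coordinates at $\tau$. The theta series of $x_i\gamma\otimes\Phi$ are the coefficients of a closed one-form. This gives an equivariant map $\theta:\omega_{\delta,\mu}(V)\to H^1(V)$, whose values we call \emph{theta classes}.

Suppose that $V=V_1\oplus V_2$, with $V_2$ totally positive definite and $\dim V_1\geq2$. Splitting the sum over $\BX(F)$ gives
\begin{equation}\label{factor}
\theta(\Phi_1\otimes\Phi_2)|_{X(V_1)}=\vartheta(\Phi_2)\,\theta(\Phi_1),\qquad
\vartheta(\Phi_2)=\sum_{x\in\BX_2(F)}\gamma(x)\Phi_2(x).
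\end{equation}

\begin{thm}[{\cite[Theorem 4.18, Proposition 4.13, Appendix D]{Liu2}; see also \cite{BMM}}]\label{liu}
\leavevmode

(1) The theta classes of $(\delta,\mu)$ are linear combinations of pullbacks of one class on a CM abelian variety $A_\mu$. The Serre torus acts on that class by $\kappa_\mu$.

(2) If $m\geq3$, the theta classes span $H^1(V)$. If $m=2$, they span the part coming from automorphic representations whose base change to $\GL_{2,K}$ is a sum of two characters.
\end{thm}

Let $\ell$ be a linear form on $H^1(A,\BC)$ which factors through the $\kappa_\mu$-eigenspace. By (1), there is a unique $f(\Phi)\in M^0(V)$ inducing $\ell(\cdot)\theta(\Phi)$ on $H^1$. Sums of such elements, for varying $(\delta,\mu,\ell)$, are said to be \emph{of theta type}. An element $f\in M^0(V)$ is of theta type as soon as $f^*H^1(A)$ lies in the span of the theta classes.

Here is our general result.

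\begin{thm}\label{main}
Assume that $A$ satisfies {\rm(H)}. Let $V_0\subset V_1$ be of ball type, with $\dim V_0=j+1$ and $\dim V_1\geq2$. Let $f_1,\dots,f_k\in M^0(V_1)$ be of theta type, and let $Z$ be a connected component of $X(V_0)$ at a sufficiently small level. If $k\geq2j+2$, then
$$[Z;f_1,\dots,f_k]=0.$$
\end{thm}

It is proved in \S\ref{sec:proof}. By multilinearity we may fix data $(\delta_i,\mu_i,\ell_i)$, $1\leq i\leq k$, and take $f_i$ to be a value of the associated map $f_i(\cdot)$. We write
$$\omega(V)=\bigotimes_{i=1}^k\omega_{\delta_i,\mu_i}(V),\qquad\mu=\mu_1\cdots\mu_k,$$
and denote again by $\vartheta$ the product of the $k$ functionals in \eqref{factor}.

\begin{lem}\label{tate}
Theorem \ref{main} holds for these $f_i$ if $\mu$ has finite order.
\end{lem}
\begin{proof}
Each embedding of $K$ then lies in exactly $k/2$ of the $k$ CM types. So $\prod_i\kappa_{\mu_i}$ is a power of the Tate character. Let $\epsilon_i\in\mathrm{End}(A)_\BC$ be the idempotent for $\kappa_{\mu_i}$, so that $f_i=\epsilon_if_i$.

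Our class lies in $\Ch_j$ of the motive $(A^k,\otimes_i\epsilon_i\pi)$. By (H), the homology of this motive and of its dual is spanned by algebraic classes. By finite-dimensionality \cite{Kim}, the motive is a sum of copies of a Tate motive, with Chow groups only in dimension $k/2$. But $j<k/2$.
\end{proof}

\begin{lem}\label{faithful}
Let $V_2$ be totally positive definite and $v$ a finite place. For every nonzero $\Psi_v\in\omega(V_2)_v$, there is a vector $\Psi^v$ away from $v$ with $\vartheta(\Psi_v\otimes\Psi^v)\neq0$.
\end{lem}
\begin{proof}
Choose $x_0\in\BX_2(F)^k$ with $\Psi_v(x_0)\neq0$. Let $\Psi^v$ be the characteristic function of $x_0+N\BX_2(\widehat\cO_F^{\,v})^k$, with $N$ an integer prime to $v$. The sum defining $\vartheta$ runs over $x_0+N\Lambda$ for a fixed lattice $\Lambda$. It tends to $\gamma(x_0)\Psi_v(x_0)$ as $N\to\infty$.
\end{proof}

\subsection{Split places}
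For $e\geq k$, let $\GL_e(F_v)\times\GL_k(F_v)$ act on $\Omega_{e,k}=\cS(\mathrm M_{e\times k}(F_v))$ by
$$(g,h)\Phi(x)=|\det g|^{k/2}|\det h|^{e/2}\Phi({}^tgxh).$$
The $\GL_e(\cO_v)$-invariants are spanned by the functions $\mathbf 1_{\Lambda^e}$, for lattices $\Lambda\subset F_v^k$. These functions are linearly independent: in a relation, take a maximal $\Lambda$ and evaluate at a tuple generating it.

We recall Howe's description of the unramified correspondence; see \cite[Chapitre 5]{MVW}. A hat denotes the Satake transform.

\begin{lem}\label{howe}
Let $t$ be a spherical Hecke operator for $\GL_e$, and let $t'$ be the one for $\GL_k$ with $\widehat{t'}(y)=\widehat t([e-k]\cup y)$. Then $t$ and $t'$ agree on the $\GL_e(\cO_v)$-invariants of $\Omega_{e,k}$. In particular, the Satake parameter of an irreducible unramified quotient of $\Omega_{e,k}$ contains $[e-k]$.
\end{lem}

At almost all split places, $\omega(V)_v=\Omega_{m,k}\otimes(\mu_w\circ\det)$.

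\begin{cor}\label{nochar}
Assume that $\mu$ has infinite order. Let $V'\subset V$ be nondegenerate of dimension $e>k$. Then no nonzero linear form on $\omega(V)$ transforms under $\RU(V')(\BA_f)$ by a component character.
\end{cor}
\begin{proof}
Otherwise, for some $\xi$, the segment $\xi_K(\varpi_w)[e]$ contains $\mu(\varpi_w)[e-k]$ at almost all split $w$. Both characters are unitary, so they agree at these places. Thus $\mu=\xi_K$ has finite order.
\end{proof}

\begin{lem}\label{restrict}
In the situation of \eqref{factor}, we have $f(\Phi_1\otimes\Phi_2)|_{X(V_1)}=\vartheta(\Phi_2)f(\Phi_1)$.
\end{lem}
\begin{proof}
By \eqref{factor}, the difference is locally constant. It is a $\RU(V_1)(\BA_f)$-equivariant function of $\Phi_1\otimes\Phi_2$, with values in a sum of component characters. Apply Corollary \ref{nochar} with $k=1$.
\end{proof}

We also need a version of the Manin--Drinfeld theorem.

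\begin{lem}\label{boundary}
Let $F=\BQ$ and $m\geq3$. Let $f:X(V)_U\to A$ be normalized, let $V'\subset V$ be of ball type, and let $B$ be a boundary component of $X(V')$. For a suitable origin on $B$, the map $f|_B$ is a homomorphism plus a torsion point.
\end{lem}
\begin{proof}
Let $I\subset V$ be an isotropic line, $P$ its stabilizer, and $N$ the unipotent radical of $P$. Each hyperbolic plane containing $I$ defines a curve, which meets the boundary component of $I$ in a point. Any two of these points differ by torsion, and $f$ is affine on that component. So $f$ takes a common value $\beta(f)\in A(\BC)_\BQ$ at all of them. After a translation by $\RU(V')(\BA_f)$, the image of $B$ contains such a point. Hence it suffices to show that $\beta=0$ on $M^0(V)$.

The function $g\mapsto\beta(gf)$ is left invariant under $P(\BQ)$, and by density under $N(\BA_f)$. The center of the Levi subgroup acts on such functions through a compact group. Therefore, at a split prime where the level is maximal, each Satake parameter occurring among them contains a number of absolute value $q^{(m-1)/2}$.

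By Theorem \ref{liu} and Lemma \ref{howe}, the parameters occurring in $M^0(V)$ have the form $z[m-1]\cup\{z'\}$ with $|z|=1$. Also $|z'|=1$, as central characters are unitary. The two sets of parameters are disjoint.
\end{proof}

\section{Non-existence of certain hermitian modular forms}

This section is purely automorphic.

\subsection{Statement}
Let $H_r=\RU(r,r)$ over $F$, and let $m$ be even. For a hermitian space $V_v$ of dimension $m$, the group $H_r(F_v)$ acts on $\cS(V_v^r)$ by the Weil representation with trivial splitting character. At split $v$ this is $\Omega_{2r,m}$. At a real place, take $V_v$ positive definite. The Gaussian then generates an irreducible quotient of $\cS(V_v^r)$, the \emph{holomorphic module of weight $m$}.

We say that a space of automorphic forms on $H_r$ satisfies $(C_d)$ if all its cuspidal components belong to Levi subgroups $\GL_{1,K}^t\times H_{r-t}$, $t\geq0$, and have real exponents $(e_1,\dots,e_t)$ with
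$$-(d-1)/2\leq e_i<0.$$
Such forms are square integrable by Langlands' criterion \cite[I.4.11]{MW}.

\begin{thm}\label{noform}
Let $V$ be of ball type and of even dimension $m$. Let $r,k\geq1$, put $a=2r-m$ and $b=m-k$, and assume $k<b\leq a$. No irreducible discrete automorphic representation $\sigma$ of $H_r$ has all of the following properties.

(a) For finite $v$, $\sigma_v$ is a quotient of $\cS(V_v^r)$. For real $v$, it is the holomorphic module of weight $m$.

(b) It satisfies $(C_a)$.

(c) At some split place it is unramified, with Satake parameter
$$[a]\cup z[b]\cup\{y_1,\dots,y_k\},\qquad|z|=1,\ z\neq1,$$
and this parameter contains neither $q^{(a+1)/2}$ nor $zq^{(b+1)/2}$.
\end{thm}

\subsection{The Arthur parameter}
Let $\sigma$ be discrete. By \cite[Theorem 2.5.2]{Mok}, there are unitary cuspidal representations $\Pi_i$ of $\GL_{n_i,K}$ and integers $d_i\geq1$ with the following property. At almost all places, including every split place where $\sigma$ is unramified, the Satake parameter of the base change of $\sigma$ is the union of the segments $\alpha[d_i]$. Here $\alpha$ runs over the Satake parameter of $\Pi_{i,w}$, and $q^{-1/2}<|\alpha|<q^{1/2}$ by \cite{JS}.

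We say that $\sigma$ has \emph{type $d$} if it has such a description at almost all places, with $(\Pi_1,d_1)=(1,d)$ and $d_i\leq d$ for all $i$.

\begin{lem}\label{type}
A representation $\sigma$ as in Theorem \ref{noform} has type $a$.
\end{lem}
\begin{proof}
Consider the place in (c). A segment $\alpha[d_i]$ containing $q^{(a-1)/2}$ has $\alpha\in q^{\BZ/2}$, so $\alpha=1$. Since $q^{(a+1)/2}$ does not occur, $d_i=a$. Likewise $z[b]$ is one of the segments, and it is a different one because $z\neq1$. The remaining segments have total length $k<a$. So all $d_i\leq a$, and $\Pi=\boxplus_{d_i=a}\Pi_i$ has rank one or two.

By (a) and Lemma \ref{howe}, $q^{(a-1)/2}$ occurs at almost all split places. Hence $1$ belongs to the Satake parameter of $\Pi$ at these places. In rank one this gives $\Pi=1$.

In rank two, let $\chi$ be the central character of $\Pi$. For a large finite set $S$, the quotient $L^S(s,\Pi)/\zeta_K^S(s)L^S(s,\chi)$ is an Euler product over places inert over $F$. It converges absolutely near $s=1$, by the Gelbart--Jacquet bound $|\alpha|\leq q_w^{1/4}$. So $L^S(s,\Pi)$ has a pole at $s=1$, and the trivial character is a summand of $\Pi$.
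\end{proof}

\subsection{Raising the genus}\label{sec:up}

\begin{lem}\label{up}
Let $\sigma$ be an irreducible discrete representation of $H_r$ which has type $d\geq2$ and satisfies $(C_d)$. Then there is an irreducible discrete representation $\sigma'$ of $H_{r+1}$ which has type $d+2$, satisfies $(C_{d+2})$, and embeds in $\Ind(|\cdot|_K^{-(d+1)/2}\otimes\sigma)$.
\end{lem}
\begin{proof}
Put $s_0=(d+1)/2$. Let $E(s,\phi)$ be the Eisenstein series induced from $|\cdot|_K^s\otimes\sigma$ on the parabolic subgroup $P$ with Levi factor $\GL_{1,K}\times H_r$. For its continuation and constant terms, see \cite{MW,BL}.

The constant term along $P$ has three summands. They are $\phi_s$, the intertwined section $M(s)\phi_s$, and a term whose $\GL_1$-exponents are among the exponents $e_1$ of $\sigma$. The unramified factor of $M(s)$ is
$$\frac{\zeta_F^S(2s)}{\zeta_F^S(2s+1)}\,\frac{L^S(s,\sigma)}{L^S(s+1,\sigma)}
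=\frac{\zeta_F^S(2s)}{\zeta_F^S(2s+1)}\prod_i\frac{L^S(s-\frac{d_i-1}2,\Pi_i)}{L^S(s+\frac{d_i+1}2,\Pi_i)}.$$
At $s_0$ the arguments in the numerator are at least $1$, so no factor vanishes \cite{JS}. The factor with $i=1$ has a pole, and the denominator is finite. The sections at $S$ can be chosen so that the local operators do not vanish at $s_0$. Thus $M(s)\phi_s$ has a pole at $s_0$.

By $(C_d)$, the exponent $-s_0$ differs from those of the other two summands. So some Laurent coefficient $\mathcal E$ of $E(s,\phi)$ at $s_0$, of negative order, has a constant term in which the exponent $-s_0$ occurs.

The cuspidal exponents of $E(s,\phi)$ are obtained by inserting $s$ or $-s$ into those of $\sigma$. The terms in which $s$ is inserted come from intertwining integrals on general linear groups. These converge near $s_0$, as $s_0-e_i>1$, and so do not contribute to $\mathcal E$. Hence $\mathcal E$ satisfies $(C_{d+2})$, and generates a finite sum of irreducible discrete representations.

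Choose a summand $\sigma'$ whose constant term along $P$ has a nonzero part with exponent $-s_0$. This part is a polynomial in $\log|\cdot|_K$, and its leading coefficient embeds $\sigma'$ in $\Ind(|\cdot|_K^{-s_0}\otimes\sigma)$. The Satake parameters of $\sigma'$ are those of $\sigma$ with $q^{\pm s_0}$ added. This replaces $[d]$ by $[d+2]$.
\end{proof}

\subsection{Proof of Theorem \ref{noform}}
We recall two results.

The first is due to Howe and J.-S. Li (\cite{How,Li1}, \cite[Proposition 5.7]{Li2}). Let $\Sigma$ be an irreducible discrete representation of $H_R$. Let $m'$ be the largest rank of its nonzero Fourier coefficients along the Siegel parabolic, and assume $m'<R$. Then there is a \emph{global} hermitian space $V'$ of dimension $m'$ such that, up to twist by an automorphic character, every $\Sigma_v$ is a theta lift from $\RU(V'_v)$.

The second is the conservation inequality (\cite[Theorem 1.10 and \S7]{SZ}). Suppose that an irreducible representation of $H_r(F_v)$ is a quotient of the Weil representations of two spaces in different Witt towers, for the same splitting character. Then their dimensions add up to at least $4r+2$.

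\begin{proof}[Proof of Theorem \ref{noform}]
Suppose that $\sigma$ exists, and fix $R>\max(m,r)$. By Lemmas \ref{type} and \ref{up}, we obtain a discrete representation $\Sigma$ of $H_R$ with the following two properties. For every $v$, the representation $\sigma_v$ is a quotient of $\Sigma_v|_{H_r(F_v)}$ (at real places we use smooth globalizations). At almost all split places, the Satake parameter of $\Sigma$ consists of $[2R-m]$ and $m$ numbers of absolute value less than $q^{a/2}$.

At such a place, $\Sigma_v$ is a subquotient of $\Ind(1_{\GL_{2R-m}}\otimes\rho)$ for a representation $\rho$ of $\GL_m$. A character of rank greater than $m$ of the Siegel unipotent radical $\mathrm{Hom}(F_v^{2R}/Y,Y)$ is nontrivial on $\mathrm{Hom}(F_v^{2R}/Y,Y\cap Y')$, for every subspace $Y'$ of codimension $m$. So the induced representation has no coinvariants for such a character. Thus $\Sigma$ has rank $m'\leq m$.

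Let $V'$ be given by the theorem of Howe and Li, and absorb the twist into the splitting character $\chi'$. By Lemma \ref{howe}, the Satake parameter of $\Sigma$ contains $\chi'(\varpi_w)[2R-m']$ at almost all split $w$. Comparing the elements of largest absolute value gives $m'=m$ and $\chi'=1$.

Now $H_r$ acts on $\cS(V_v'^R)=\cS(V_v'^{R-r})\widehat\otimes\cS(V_v'^r)$ through the second factor. Hence $\sigma_v$ is a quotient of $\cS(V_v'^r)$ for every $v$. Since $2m<4r+2$, property (a) and the conservation inequality show that $V'_v\simeq V_v$ for all finite $v$, and that $V'$ is totally positive definite. So $\det V'/\det V$ is a local norm from $K$ at every place except $\tau$. This contradicts the product formula.
\end{proof}

\section{Generating series of special cycles}

\subsection{Modularity}
Let $V$ be of ball type and of even dimension $m\geq j+3$. Put $G=\RU(V)$ and $r=m-1-j$. Fix $k>2j$ and a linear form $\lambda$ on $\Ch_j(A^k)_\BC$. Let $\mathcal M$ be the tensor product of $M^0(V)^{\otimes k}$ with the space of locally constant functions on $X(V)$.

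Call $x\in V^r$ \emph{positive} if its span $V_x$ is totally positive definite, and put $G_x=\RU(V_x^\perp)$. For $u=f_1\otimes\dots\otimes f_k\otimes\xi\in\mathcal M$ and a small level $U_x\subset G_x(\BA_f)$, put
$$P_x(u)=\vol(U_x)\,\lambda\big[\,\xi\cdot c_1(\cL^{-1})^{r-\dim V_x}\cap X(V_x^\perp)_{U_x};\,f_1,\dots,f_k\big].$$
This is a $G_x(\BA_f)$-invariant linear form on $\mathcal M$, independent of $U_x$. A totally semi-positive hermitian matrix $T$ of size $r$ is the Gram matrix of a positive $x$, unique up to $G(F)$. For $\varphi\in\cS(V(\BA_f)^r)$, define
$$c(T,\varphi,u)=\int_{G_x(\BA_f)\backslash G(\BA_f)}\varphi(g^{-1}x)P_x(gu)\,dg.$$
Up to a volume factor, this is $\lambda[\xi\cdot Z(T,\varphi);f_1,\dots,f_k]$, where $Z(T,\varphi)$ is Kudla's special cycle. Let $W_T$ be the holomorphic Whittaker function of weight $m$.

\begin{prop}\label{modular}
The series
$$\Theta_{\varphi,u}(h)=\sum_{T\geq0}c(T,h_f\varphi,u)\,W_T(h_\infty)$$
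converges to a holomorphic automorphic form of weight $m$ on $H_r(\BA)$. It is $H_r(\BA_f)$-equivariant in $\varphi$, and $G(\BA_f)$-invariant in $\varphi\otimes u$.
\end{prop}
\begin{proof}
The last assertion is clear from the definition. If $F\neq\BQ$, the Shimura variety is projective, and we are applying a linear form on its Chow group to Kudla's series. The result converges by \cite[Theorem A]{Rau}, and is then automorphic by \cite[Theorem 3.5]{Liu1}.

If $F=\BQ$, we run the same argument, due to W.~Zhang \cite{Zha}, and account for the boundary. Fix a positive $x'\in V^{r-1}$. Put $Y=X(V_{x'}^\perp)$ and $i=r-1-\dim V_{x'}$, so that $\dim Y=j+1+i$. For normalized morphisms $f_1,\dots,f_k$, consider the linear form
$$D\mapsto\lambda[\xi\cdot c_1(\cL^{-1})^i\cap D;f_1,\dots,f_k]$$
on divisor classes of $Y$.

This form kills each boundary divisor $B$. If $i>0$, this is because $\cL|_B$ is torsion. If $i=0$, Lemma \ref{boundary} shows that $N_*$ multiplies $(f_1,\dots,f_k)_*[B]$ by $N^{2j}$, whereas it acts by $N^k$ on the image of $\pi^{\otimes k}$. So the form factors through the Picard group of the open Shimura variety. By the divisor case of \cite[Theorem 3.5]{Liu1}, it turns the series of special divisors on $Y$ into an automorphic form on $H_1$.

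Write $x=(x',y_1+y_2)$, with $y_1\in V_{x'}$ and $y_2\in V_{x'}^\perp$. The terms of $\Theta_{\varphi,u}$ with given $x'$ then form a finite sum of products of such automorphic forms with Jacobi theta series of $V_{x'}$. Moreover, $P_x$ depends only on $V_x$, which gives the symmetry under $\GL_r(K)$. Letting $\varphi$ run over the cosets of a lattice, we get a symmetric formal Fourier--Jacobi series of cogenus $r-1$. Every such series converges \cite[Theorem B]{Rau}. The sum is invariant under the rational Siegel parabolic and under $H_1(\BQ)$, which together generate $H_r(\BQ)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Suppose that the theorem fails for the data $(\delta_i,\mu_i,\ell_i)$. By Lemma \ref{tate}, $\mu$ has infinite order.

Choose a totally positive definite $V_2$ with $\dim V_2\geq k$, such that $V=V_1\oplus V_2$ has even dimension $m>2k$. With $r=m-1-j$, we have
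\begin{equation}\label{ineq}
k<b=m-k\leq a=2r-m=m-2j-2.
\end{equation}
The second inequality is the hypothesis $k\geq2j+2$.

Let $x\in V^r$ be a basis of $V_0^\perp$, with Gram matrix $T$. For a component character $\xi$, define a linear map $u:\omega(V)\to\mathcal M$ by
$$u(\Phi^{(1)}\otimes\dots\otimes\Phi^{(k)})=f_1(\Phi^{(1)})\otimes\dots\otimes f_k(\Phi^{(k)})\otimes\xi.$$
It satisfies $g\,u(\Phi)=\xi(g)u(g\Phi)$. By Lemma \ref{restrict}, there is a linear form $C$ on $\omega(V_1)$ with
\begin{equation}\label{product}
P_x(u(\Phi_1\otimes\Phi_2))=C(\Phi_1)\,\vartheta(\Phi_2).
\end{equation}
The characteristic function of $Z$ is a combination of component characters. So we can fix $\xi$, $\lambda$ and a pure tensor $\Phi_1$ with $C(\Phi_1)\neq0$.

\begin{lem}\label{L2}
The forms $\Theta_{\varphi,u(\Phi)}$ satisfy $(C_a)$.
\end{lem}
\begin{proof}
By Corollary \ref{nochar}, $P_y\circ u=0$ whenever $\dim V_y^\perp>k$. So all Fourier coefficients of rank less than $m-k$ vanish.

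The constant term along the parabolic with Levi factor $\GL_{t,K}\times H_{r-t}$ is the sum of the terms with index $\mathrm{diag}(0,T')$. It is therefore zero unless $t\leq k-1-j$. It involves only the values $\varphi(0,\cdot)$, so $\GL_t(\BA_K)$ acts on it by $|\det|_K^{m/2}$.

Hence the cuspidal components belong to $\GL_{1,K}^t\times H_{r-t}$, and have exponents
$$e_i=\frac m2-\Big(r-i+\frac12\Big)=i-\frac{a+1}2,\qquad1\leq i\leq t\leq k-1-j.$$
These are at least $-(a-1)/2$, and negative because $m>2k$.
\end{proof}

Put $\nu=\mu\xi_K$. Since $\nu\neq1$, we can choose a split place $v$ with $\nu(\varpi_w)\neq1$, at which all our data, including $x$ and $\Phi_1$, are unramified. From now on, $\varphi$ and $\Phi=\Phi_1\otimes\Phi_2$ have the standard unramified components at $v$.

Let $t$ be a spherical Hecke operator for $H_r(F_v)$. By Lemma \ref{howe}, it acts on $\varphi$ as an operator for $G(F_v)$. Invariance moves this operator to $u(\Phi)$. By Lemma \ref{howe} again, it then becomes an operator $t''$ for $\GL_k(F_v)$. Thus
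\begin{equation}\label{move}
t\,\Theta_{\varphi,u(\Phi)}=\Theta_{\varphi,u(t''\Phi)},\qquad
\widehat{t''}(y)=\widehat t\big([a]\cup z[b]\cup zy^{\epsilon}\big).
\end{equation}
Here $z=\nu(\varpi_w)^\epsilon\neq1$, and $\epsilon=\pm1$ depends only on conventions. The homomorphism $t\mapsto t''$ is surjective, as one sees on power sums.

Let $t_0$ have Satake transform
$$\widehat{t_0}(y_1,\dots,y_{2r})=\prod_i(y_i-q^{(a+1)/2})(y_i-zq^{(b+1)/2}).$$

\begin{lem}\label{generic}
There are $\varphi$ and $\Phi_2$ such that $t_0\Theta_{\varphi,u(\Phi)}\neq0$.
\end{lem}
\begin{proof}
As $z\neq1$, neither $q^{(a+1)/2}$ nor $zq^{(b+1)/2}$ lies in $[a]\cup z[b]$. So $t_0''\neq0$. By surjectivity, there is a multiple $t$ of $t_0$ such that $t''$ is the product of $t_0''$ with its adjoint. Then $t''$ does not vanish at the identity. With $m_i=\dim V_i$, we get a finite sum
$$t''\Phi_v=\sum_\Lambda c_\Lambda\,\mathbf 1_{\Lambda^{m_1}}\otimes\mathbf 1_{\Lambda^{m_2}},\qquad c_{\cO_v^k}\neq0.$$
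By \eqref{product}, we have $P_x(u(t''\Phi))=\vartheta(\Psi_v\otimes\Phi_2^v)$, where
$$\Psi_v=\sum_\Lambda c_\Lambda\,C(\mathbf 1_{\Lambda^{m_1}}\otimes\Phi_1^v)\,\mathbf 1_{\Lambda^{m_2}}.$$
The coefficient for $\Lambda=\cO_v^k$ is nonzero, and the $\mathbf 1_{\Lambda^{m_2}}$ are independent because $m_2\geq k$. So $\Psi_v\neq0$. By Lemma \ref{faithful}, we can choose $\Phi_2^v$ with $P_x(u(t''\Phi))\neq0$.

Let $U=\GL_m(\cO_v)U^v$ fix $\Phi$ and $\xi$. Choose $\varphi$, unramified at $v$, whose restriction to the closed orbit $G(\BA_f)x$ is the characteristic function of $Ux$. Then $c(T,\varphi,u(t''\Phi))$ is a positive multiple of $P_x(u(t''\Phi))$. By \eqref{move}, $t\,\Theta_{\varphi,u(\Phi)}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Theta=\Theta_{\varphi,u(\Phi)}$ from Lemma \ref{generic}. By Lemma \ref{L2}, it generates a finite sum of irreducible discrete representations satisfying $(C_a)$. Let $\sigma$ be a summand in which $t_0\Theta$ has a nonzero component.

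Compose $\varphi\mapsto\Theta_{\varphi,u(\Phi)}$ with the orthogonal projection to $\sigma$. This gives a nonzero equivariant map from $\cS(V(\BA_f)^r)$ to the holomorphic vectors of weight $m$ in $\sigma$. So (a) of Theorem \ref{noform} holds.

By \eqref{move}, the Hecke eigenvalues of $\sigma_v$ factor through $t\mapsto t''$. They do not vanish on $t_0$, so (c) holds. In view of \eqref{ineq}, this contradicts Theorem \ref{noform}.
\end{proof}

\begin{rmk}
For $k=2j+1$ we have $b=a+1$. The pole used in Lemma \ref{up} can then be cancelled by a zero of $L(s,\nu)$ at $s=1/2$. This is the case of Heegner points and of Ceresa cycles.
\end{rmk}

\section{Applications}\label{sec:app}

\subsection{Ball quotients and Shimura curves}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
After passing to a finite cover, $X$ is a component of some $X(V)_U$. Extend $f$ by zero to the other components. By Theorem \ref{liu}, $A$ has complex multiplication and $f$ is of theta type. If $F=\BQ$, the $A_\mu$ are isogenous to powers of one elliptic curve, so (H) holds. Now apply Theorem \ref{main} and Lemma \ref{sum} with $k=2j+s$.
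\end{proof}

Let $X$ be a Shimura curve attached to a quaternion algebra $B/F$, and let $K\subset B$ be a CM extension of $F$. The reduced norm makes $B$ a hermitian $K$-space $V$ of ball type and of dimension two, with $\mathrm{SU}(V)=B^1$. After conjugating the embedding of $K$ if necessary, a finite cover of $X$ is a component of $X(V)_U$. This identification respects Hodge classes up to a scalar. The fixed point of $K^\times$ is the special point given by the line $K^\perp\subset B$.

\begin{lem}\label{curves}
Let $A$ be isogenous to a power of a simple CM abelian variety, and let $f:X\to A$ be normalized and nonconstant. Then there is a CM extension $K/F$ embedding in $B$ such that, for any embedding, $f$ is of theta type on $X(V)$. If $F=\BQ$ and $A$ is an elliptic curve, then $K$ is its CM field.
\end{lem}
\begin{proof}
The classes in $f^*H^1(A)$ come from weight two representations $\Pi$ of $B^\times(\BA)$ whose abelian varieties $A_\Pi/F$ \cite[\S3.2]{YZZ2} share a geometric factor with $A$. The maximal CM subvariety of $A_\Pi$ is defined over $F$, so it equals $A_\Pi$. Hence $\Pi$ corresponds to the induction of a Hecke character $\psi$ of a CM extension $K/F$, whose infinity type is a CM type. This induction is square integrable wherever $B$ ramifies, so $K$ embeds in $B$.

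The field $K$ does not depend on $\Pi$. Indeed, let $(K',\psi')$ be another such pair. After replacing $\psi'$ by a conjugate, the two Galois characters agree on an open subgroup, so they have the same infinity type over $\ol\BQ$. If $K\neq K'$, that type descends to $K\cap K'=F$. This is impossible for a CM type.

Choose a finite order Hecke character $\eta$ of $K$ extending the inverse of the central character of $\Pi$. Then $\Pi\boxtimes\eta$ is automorphic on $\mathrm{GU}(V)=(B^\times\times K^\times)/F^\times$. The constituents of its restriction to $\RU(V)$ have base change $\psi\eta\boxplus\psi^c\eta$. Their twists by component characters have base change of the same shape. By Theorem \ref{liu}~(2), the map $f$, extended by zero to the other components, is of theta type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Part (2) follows from Lemma \ref{curves}, Theorem \ref{main} with $j=1$, and Lemma \ref{sum}.

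For (1), translate the $f_i$ so that they are normalized, that is, $f_{i,*}e=[0]$. Then
$$(f_1\times\dots\times f_k)_*\Gamma^k(X,e)=([\Delta_E]-[E\times0])^{\otimes k}_*(f_1,\dots,f_k)_*[X].$$
The projector on the right kills the components on which $N_*$ acts by $N^l$ with $l<k$. By (2), only components with $l\leq3$ are present.
\end{proof}

\subsection{Heegner points}
Let $E$ and $K$ be as in Theorem \ref{thm:tower}. Let $\cH\subset E(\ol\BQ)_\BQ$ be the span of the points $f(z)$. Here $f$ is a normalized morphism to $E$ from a component of any Shimura curve over $\BQ$, and $z$ is any point with complex multiplication by $K$.

\begin{cor}\label{heegner}
We have $\{P,Q\}=0$ for all $P,Q\in\cH$.
\end{cor}
\begin{proof}
We may take $P=f(z)$ and $Q=f'(z')$. Let $V_1$ and $V_1'$ be the hermitian planes of the two curves, defined by the embeddings of $K$ fixing $z$ and $z'$. After scaling $V_1'$ by a positive rational number, the lines giving $z$ and $z'$ are isometric. Glue the planes along this line $V_0$, to get a space $V$ of ball type and of dimension three.

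By Lemmas \ref{curves}, \ref{faithful} and \ref{restrict}, both $f$ and $f'$ are restrictions of elements of $M^0(V)$. Apply Theorem \ref{main} with $j=0$ and $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tower}]
Let $\psi$ be the Hecke character of $E$. For a ring class character $\chi$, let $g_\chi$ be the weight two newform attached to $\psi\chi$; it has trivial character. Over $K$, its abelian variety $A_\chi$ is isogenous to the twist of $E\otimes_KK(\chi)$ by $\chi$. The spaces $W_\chi=A_\chi(K)\otimes_{K(\chi)}\BC$ are Galois eigenspaces in $E(K^{\mathrm{ab}})_\BQ\otimes_K\BC$, and
$$E(L)_\BQ\otimes_K\BC=\bigoplus_\chi W_\chi,$$
where $\chi$ runs over the characters of $\mathrm{Gal}(L/K)$.

Let $n(\chi)$ be the order of vanishing of $L(s,\psi\chi)$ at $s=1$. By Rohrlich \cite{Roh}, $n(\chi)\leq1$ for all but finitely many $\chi$ unramified outside a given finite set. When $n(\chi)\leq1$, we have $\dim W_\chi=n(\chi)$ by Gross--Zagier and Kolyvagin--Logachev \cite{KL}.

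Let $\ell$ be an odd inert prime at which $\psi\chi$ is unramified. Twisting by a ring class character of conductor $\ell^n$ and $\ell$-power order multiplies the root number by $(-1)^n$; see \cite{Gre}. This gives the last assertion of the theorem, once the first is known.

By Corollary \ref{heegner}, it remains to show that $W_\chi\subset\cH\otimes_K\BC$ when $n(\chi)=1$. By the two preceding paragraphs, there is a ring class character $\rho$ with $n(\chi\rho^2)=0$. Then
$$L(s,g_{\chi\rho},\rho)=L(s,\psi\chi)\,L(s,\psi\chi\rho^2)$$
has a simple zero at the center. The Gross--Zagier formula of \cite[Theorem 1.2]{YZZ2} gives a nonzero Heegner point for $K$ in the $\rho$-eigenspace of $A_{\chi\rho}(K^{\mathrm{ab}})$, on a suitable Shimura curve.

Up to complex conjugation, this eigenspace is $W_\chi\oplus W_{\chi\rho^2}$, and the second summand is zero. Applying homomorphisms $A_{\chi\rho}\to E$ defined over $K^{\mathrm{ab}}$, we obtain a nonzero element of $W_\chi\cap(\cH\otimes_K\BC)$. Since $W_\chi$ is a line, the theorem follows.
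\end{proof}

\end{document}
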